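\documentclass[a4paper,notitlepage]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newenvironment{prf}
{\noindent\textbf{Proof.}}{\hfill $\blacksquare$ \bigbreak}
\newenvironment{pprf}[1]
{\noindent\textbf{Proof of #1.}}{\hfill $\blacksquare$ \bigbreak}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Span}{\text{-span}}
\DeclareMathOperator{\lcm}{lcm}

\title{A short proof of Nishimoto's theorem on the special values of a Dirichlet series with periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Nishimoto's lower bound for the number of
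$\Q$-linearly independent values of a Dirichlet series with periodic
coefficients at integers of a fixed parity.
The linear forms are constructed as series in which one term dominates all the
others together, so neither the saddle point method nor a zero estimate is needed.
One more paragraph yields Fischler's refinement, in which the constant does not
depend on the period.
\end{abstract}

\section{Introduction}
Let $\zeta(s)=\sum_{k\geq 1}k^{-s}$ be the Riemann zeta function.
The arithmetic study of its values at odd integers starts from two results:
\begin{itemize}
 \item The number $\zeta(3)$ does not lie in $\Q$. (R.~Ap\'ery \cite{Apery}, 1978)
 \item For odd $a\to\infty$, the $\Q$-span of $1,\zeta(3),\zeta(5),\ldots,\zeta(a)$
 has dimension at least $(1+o(1))\log a/(1+\log 2)$.
 (T.~Rivoal \cite{Rivoal}, 2000; K.~Ball and T.~Rivoal \cite{BR}, 2001)
\end{itemize}
The second result was carried over to the non-trivial character modulo $4$ by
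Rivoal and Zudilin \cite{RZ}, to periodic coefficients with non-zero mean by
Nash \cite{Nash}, and to arbitrary periodic coefficients by Nishimoto
\cite{Nishimoto}. We keep Nishimoto's notation.

\begin{defn}
A series $L(s)=\sum_{k\geq 1}a_kk^{-s}$ with $a_k\in\C$ has \emph{period $d$}
if $a_{k+d}=a_k$ for all $k\geq 1$. For such a series and an integer $a\geq 2$, put
\[
 \delta(a;L)=\dim_{\Q}\bigl(\Q\Span\bigl\{a_m,L(j)\bigm|
 1\leq m\leq d,\ 2\leq j\leq a,\ j\equiv a\ (\mathrm{mod}\ 2)\bigr\}\bigr).
\]
\end{defn}

The purpose of this paper is to give a simple proof of the main theorem of
\cite{Nishimoto}.

\begin{thm}[Nishimoto]\label{thm:main}
Suppose that $L\neq 0$ has period $d$ and that $C>d+\log 2$. Then
\[
 \delta(a;L)\geq \frac{\log a}{C}
\]
for every sufficiently large integer $a$. In particular, each of the sets
$\{L(2),L(4),L(6),\ldots\}$ and $\{L(3),L(5),L(7),\ldots\}$ spans a
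$\Q$-vector space of infinite dimension.
\end{thm}

The method of Ball and Rivoal produces linear forms $I=\sum_k a_kP(k)$, where $P$
is a rational function. Nesterenko's criterion \cite{Nesterenko} then requires
both an upper and a lower bound for $|I|$.
The lower bound is the difficult one: for the usual choice of $P$, many
consecutive values $P(k)$ have nearly the same size, and their contributions
cancel when $a_1+\cdots+a_d=0$.
This cancellation has been handled in the following ways:
\begin{itemize}
 \item The sum $I$ is written as a combination of contour integrals, whose complex
 saddle points are located and compared. (M.~Nishimoto \cite{Nishimoto}, 2011)
 \item Nesterenko's criterion is replaced by Siegel's. The independent linear forms
 that it requires come from a Pad\'e approximation problem and a generalization of
 Shidlovsky's lemma, proved by differential Galois theory.
 This also improves $d+\log 2$ to $1+\log 2$.
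 (S.~Fischler \cite{F18}, 2018, and \cite{F20}, 2020)
 \item For real characters, the $p$-adic valuations of the coefficients are
 computed along a sequence of primes. This gives many irrational values, but not
 their linear independence. (V.~Kumar and R.~Tosi \cite{KT}, 2026)
\end{itemize}
Deeper methods give more for Dirichlet characters. Fischler \cite{F26} and
Mistiaen \cite{Mistiaen} combine the lemmas of Siegel and Shidlovsky to obtain
dimension bounds of order $\sqrt{a/\log a}$.
Xiang \cite[Input 4.4]{Xiang} quotes, from a recent formal development by OpenAI,
the algebraic independence of the values $L(j,\chi)$ with $j\geq 2$, $\chi$
primitive and $\chi(-1)\neq(-1)^j$. None of these results is used below.

We choose $P$ so that the cancellation does not occur.
Its numerator vanishes at every integer from $0$ to $2K$ \emph{except the
midpoint} $K$, and $K$ is chosen with $a_K\neq 0$. Hence
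\[
 I=a_KP(K)+\sum_{k>2K}a_kP(k).
\]
The denominator of $P$ has much larger degree than the numerator, so the terms
beyond $2K$ are negligible even when their absolute values are added.
Both bounds for $|I|$ are thus read off from the single product $P(K)$.

This omitted zero is the new ingredient. The rest of the framework is borrowed.
The symmetry that selects one parity, the use of Cauchy's inequality and the choice
of the parameter $r$ come from \cite{BR,Rivoal}, and the poles are placed at
multiples of $d$ as in \cite{Nishimoto}.
Apart from elementary algebra and analysis, we use only the prime number theorem
and Dirichlet's theorem on simultaneous approximation.
Our estimates are designed for large $a$, and we do not pursue the numerical
examples at the end of \cite{Nishimoto}.

Section 2 defines the linear forms, section 3 treats their coefficients, and
section 4 determines their size. In section 5 we prove the form of Nesterenko's
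criterion that we need, and deduce Theorem~\ref{thm:main} and then Fischler's
refinement.

\section{Construction of the linear forms}
Divide $L$ by a coefficient of largest modulus, and then replace every coefficient
by its real part. Both operations are $\Q$-linear, so they do not increase
$\delta(a;L)$. We may therefore assume that all $a_k$ lie in $[-1,1]$ and that one
of them equals $1$.

Put $r=\lfloor a/(\log a)^2\rfloor$, and take $a$ so large that
\begin{equation}\label{eq:parameters}
 r\geq 2,\qquad 9dr\leq a,\qquad a^{4dr}<2^a.
\end{equation}
In sections 2--4 the integer $a$ is fixed, and the symbol $o(\cdot)$ refers to
$n\to\infty$. For each positive integer $n$, put $N=drn$ and choose an integer $K$
with
\[
 N-d<K\leq N,\qquad a_K=1.
\]
Since $r\geq 2$, we have $dn\leq N/2<K$. Define
\begin{gather}
 q(t)=\frac{1}{(n!)^{2dr}}\prod_{k=1}^{N}(t^2-k^2),\qquad
 Q(t)=q(t-K)\,q(t+K),\nonumber\\
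 W(t)=\frac{d^{2n}(2n)!}{\prod_{l=-n}^{n}(t-dl)}
 =\sum_{l=-n}^{n}\binom{2n}{n+l}\frac{(-1)^{n-l}}{t-dl},\label{eq:W}\\
 P(t)=Q(t)W(t)^a.\nonumber
\end{gather}
The second equality in (\ref{eq:W}) follows by comparing residues.

\begin{lem}\label{lem:Q}
\begin{enumerate}
 \item[(i)] $Q$ is even, and is a product of polynomials of the form
 $\binom{t+c}{n}$ with $c\in\Z$.
 \item[(ii)] $Q(k)=0$ for all integers $k\neq K$ with $0\leq k\leq 2K$, whereas
 $|Q(K)|\geq 1$.
 \item[(iii)] If $x\geq K$, $t\in\C$ and $|t|\leq x$, then
 $|Q(t)|\leq (ax/K)^{4N}$.
\end{enumerate}
\end{lem}
\begin{prf}
(i) Since $q$ is even, so is $Q$. For the second assertion, cut each of
$\prod_{k=1}^N(t-k)$ and $\prod_{k=1}^N(t+k)$ into $dr$ blocks of $n$ consecutive
factors, and divide each block by $n!$.

(ii) For these $k$ we have $1\leq |k-K|\leq K\leq N$, so $q(k-K)=0$.
The number $Q(K)=q(0)q(2K)$ is an integer by (i), and is non-zero because $2K>N$.

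(iii) Each of the $4N$ zeros $z$ of $Q$ satisfies $|t-z|\leq x+K+N\leq 3Nx/K$.
The leading coefficient of $Q$ is $(n!)^{-4dr}\leq (e/n)^{4N}$.
Hence $|Q(t)|\leq(3edrx/K)^{4N}$, and $3edr\leq a$ by (\ref{eq:parameters}).
\end{prf}

By (\ref{eq:parameters}),
\begin{equation}\label{eq:degree}
 \deg P=4N-(2n+1)a\leq -an-2.
\end{equation}
Thus $P$ has a partial fraction expansion
\[
 P(t)=\sum_{l=-n}^{n}\sum_{j=1}^{a}\frac{A_{l,j}}{(t-dl)^j}\qquad(A_{l,j}\in\Q),
\]
and the series $I=\sum_{k>dn}a_kP(k)$ converges absolutely.

\begin{prop}\label{prop:form}
Put
\[
 A_j=\sum_{l=-n}^{n}A_{l,j},\qquad
 B_m=\sum_{l=-n}^{n}\ \sum_{\substack{1\leq k\leq d(n-l),\\ k\equiv m\,(d)}}\
 \sum_{j=1}^{a}\frac{A_{l,j}}{k^j}.
\]
Then
\[
 I=\sum_{\substack{2\leq j\leq a,\\ j\equiv a\,(2)}}A_jL(j)-\sum_{m=1}^{d}B_ma_m.
\]
\end{prop}
\begin{prf}
We have $A_1=\lim_{t\to\infty}tP(t)=0$.
Since $Q$ is even and $W$ is odd, $P(-t)=(-1)^aP(t)$.
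This gives $A_{-l,j}=(-1)^{a-j}A_{l,j}$, so $A_j=0$ when $a-j$ is odd.
For fixed $n$ and $M\to\infty$, periodicity gives
\[
 \sum_{dn<k\leq M}\frac{a_k}{(k-dl)^j}
 =\sum_{k=1}^{M}\frac{a_k}{k^j}-\sum_{k=1}^{d(n-l)}\frac{a_k}{k^j}+O(M^{-1}).
\]
Multiply by $A_{l,j}$, sum over $l$ and $j$, and let $M\to\infty$.
\end{prf}

\section{Estimation of the coefficients}
Let $D=\lcm\{1,2,\ldots,2dn\}$. By the prime number theorem, $D=e^{2dn+o(n)}$.

\begin{lem}\label{lem:integral}
For every $c\in\Z$ we have $Q(c+Dv)\in\Z[v]$.
\end{lem}
\begin{prf}
By Lemma~\ref{lem:Q} (i), it is enough to show that $\binom{c+Dv}{n}\in\Z[v]$ for
every $c\in\Z$. This follows from Vandermonde's identity:
\[
 \binom{c+Dv}{n}=\sum_{i=0}^{n}\binom{c+1}{n-i}\binom{Dv-1}{i}
 =\sum_{i=0}^{n}\binom{c+1}{n-i}\prod_{h=1}^{i}\Bigl(\frac{D}{h}\,v-1\Bigr).
\]
\end{prf}

\begin{lem}\label{lem:Alj}
For all $l$ and $j$ we have $D^{a-j}A_{l,j}\in\Z$ and
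$|A_{l,j}|\leq 2^{(2n+1)a}a^{4N}$.
\end{lem}
\begin{prf}
Substitute $t=dl+Dv$. For $-n\leq h\leq n$ with $h\neq l$, the number
$g=D/(dl-dh)$ is an integer, so
\[
 \frac{t-dl}{t-dh}=\frac{gv}{1+gv}\in\Z[[v]].
\]
Hence $(t-dl)W(t)\in\Z[[v]]$ by (\ref{eq:W}), and $(t-dl)^aP(t)\in\Z[[v]]$ by
Lemma~\ref{lem:integral}. The coefficient of $v^{a-j}$ in the last series is
$D^{a-j}A_{l,j}$.

On the circle $|t-dl|=1/2$ we have $|W(t)|\leq 2^{2n+1}$ by (\ref{eq:W}), and
$|Q(t)|\leq a^{4N}$ by Lemma~\ref{lem:Q} (iii) with $x=K$.
Cauchy's inequality bounds $|A_{l,j}|$ by $2^{-j}$ times the maximum of $|P|$ on
this circle.
\end{prf}

\begin{prop}\label{prop:coef}
The numbers $D^aA_j$ and $D^aB_m$ are integers of absolute value at most
$e^{\beta n+o(n)}$, where
\[
 \beta=2a(d+\log 2)+4dr\log a.
\]
\end{prop}
\begin{prf}
Each of $A_j$ and $B_m$ is a sum of $O(n^2)$ terms of the form $A_{l,j}/k^j$ with
$1\leq k\leq 2dn$. Every such $k$ divides $D$, so both assertions follow from
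Lemma~\ref{lem:Alj}.
\end{prf}

\section{Estimation of $|I|$}
The next proposition takes the place of the saddle point analysis in
\cite{Nishimoto} and of the zero estimate in \cite{F18,F20}.

\begin{prop}\label{prop:one term}
We have $I=\bigl(1+o(1)\bigr)P(K)$.
\end{prop}
\begin{prf}
By Lemma~\ref{lem:Q} (ii) and $a_K=1$, we have $I=P(K)+\sum_{k>2K}a_kP(k)$.
The function
\[
 t^{2n+1}W(t)=d^{2n}(2n)!\prod_{l=1}^{n}\Bigl(1-\frac{d^2l^2}{t^2}\Bigr)^{-1}
\]
is positive and decreasing for $t>dn$. Together with Lemma~\ref{lem:Q} (ii), (iii)
and (\ref{eq:degree}), this shows that for $k\geq K$
\[
 \biggl|\frac{P(k)}{P(K)}\biggr|
 \leq\Bigl(\frac{ak}{K}\Bigr)^{4N}\Bigl(\frac{K}{k}\Bigr)^{(2n+1)a}
 \leq a^{4N}\Bigl(\frac{K}{k}\Bigr)^{an+2}.
\]
As $|a_k|\leq 1$, it follows that
\[
 \biggl|\frac{I}{P(K)}-1\biggr|
 \leq\frac{a^{4N}}{2^{an}}\sum_{k>2K}\frac{K^2}{k^2}
 \leq\frac{K}{2}\biggl(\frac{a^{4dr}}{2^a}\biggr)^{n}.
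\]
The right-hand side tends to $0$, because $K\leq drn$ and $a^{4dr}<2^a$.
\end{prf}

\begin{prop}\label{prop:size}
We have $e^{-\alpha_1n+o(n)}\leq|D^aI|\leq e^{-\alpha_2n+o(n)}$, where
\[
 \alpha_1=2a\Bigl(\log\frac{e(r+1)}{2}-d\Bigr),\qquad
 \alpha_2=2a\Bigl(\log\frac{e(r-1)}{2}-d\Bigr)-4dr\log a.
\]
\end{prop}
\begin{prf}
The $2n+1$ factors $K-dl$ in the denominator of $W(K)$ lie between $d(r-1)n-d$ and
$d(r+1)n$. Since $(2n)!=(2n/e)^{2n}e^{o(n)}$, we get
\[
 \Bigl(\frac{2}{e(r+1)}\Bigr)^{2n}e^{o(n)}\leq W(K)\leq
 \Bigl(\frac{2}{e(r-1)}\Bigr)^{2n}e^{o(n)}.
\]
Also $1\leq|Q(K)|\leq a^{4drn}$ by Lemma~\ref{lem:Q}, and $D^a=e^{2adn+o(n)}$.
Now apply Proposition~\ref{prop:one term}.
\end{prf}

\section{Proof of Theorem~\ref{thm:main}}
A slightly weakened form of Nesterenko's criterion \cite{Nesterenko} is enough for
us. The proof below follows the idea of Fischler and Zudilin \cite{FZ}, with
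Dirichlet's theorem in place of Minkowski's.

Write $\|x\|$ for the distance from $x$ to $\Z$. Dirichlet's theorem states that,
for any $\xi_1,\ldots,\xi_\delta\in\R$, infinitely many positive integers $u$
satisfy
\begin{equation}\label{eq:Dirichlet}
 \|u\xi_i\|\leq u^{-1/\delta}\qquad(1\leq i\leq\delta).
\end{equation}
(See \cite[Theorem 200]{HW}; the case where all $\xi_i$ are rational is trivial.)

\begin{thm}[Nesterenko's criterion, weak form]\label{thm:criterion}
Let $\theta_1,\ldots,\theta_s\in\R$, $\alpha_1\geq\alpha_2>0$ and $\beta>0$.
Suppose that for every large $n$ there is a linear combination $J_n$ of the
$\theta_i$, with integer coefficients of absolute value at most
$e^{\beta n+o(n)}$, such that
\[
 e^{-\alpha_1n+o(n)}\leq|J_n|\leq e^{-\alpha_2n+o(n)}.
\]
Then the dimension $\delta$ of the $\Q$-span of $\theta_1,\ldots,\theta_s$
satisfies
\[
 \delta\geq\frac{\alpha_2}{\beta+\alpha_1-\alpha_2}.
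\]
\end{thm}
\begin{prf}
We may drop the terms $o(n)$: replace $\alpha_1,\alpha_2,\beta$ by
$\alpha_1+\varepsilon,\alpha_2-\varepsilon,\beta+\varepsilon$, and let
$\varepsilon\to+0$ at the end.
The group $\Z\theta_1+\cdots+\Z\theta_s$ is free of rank $\delta\geq 1$.
Fix a basis $\xi_1,\ldots,\xi_\delta$ of it. Then $J_n=\sum_ic_i(n)\xi_i$ with
integers $c_i(n)=O(e^{\beta n})$.

Take a large $u$ satisfying (\ref{eq:Dirichlet}), and define the integer $n$ by
\[
 e^{\alpha_2(n-1)}<2u\leq e^{\alpha_2n}.
\]
Then $|uJ_n|\leq 1/2$, and therefore
\[
 \tfrac12e^{\alpha_2(n-1)-\alpha_1n}\leq|uJ_n|=\|uJ_n\|
 \leq\sum_{i=1}^{\delta}|c_i(n)|\,\|u\xi_i\|
 =O\bigl(e^{(\beta-\alpha_2/\delta)n}\bigr).
\]
Since $n\to\infty$ with $u$, we conclude that
$\alpha_2-\alpha_1\leq\beta-\alpha_2/\delta$.
\end{prf}

\begin{pprf}{Theorem~\ref{thm:main}}
Recall that $r=\lfloor a/(\log a)^2\rfloor$. As $a\to\infty$, the constants in
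Propositions~\ref{prop:coef} and \ref{prop:size} satisfy
\begin{align*}
 \alpha_2&=2a\bigl(1+o(1)\bigr)\log a,\\
 \beta+\alpha_1-\alpha_2&=2a(d+\log 2)+8dr\log a+2a\log\frac{r+1}{r-1}
 =2a\bigl(d+\log 2+o(1)\bigr).
\end{align*}
In particular $\alpha_1\geq\alpha_2>0$ for large $a$.
For each such $a$, Propositions~\ref{prop:form}, \ref{prop:coef} and
\ref{prop:size} allow us to apply Theorem~\ref{thm:criterion} to $J_n=D^aI$, the
$\theta_i$ being the numbers $a_m$ and $L(j)$ in the definition of $\delta(a;L)$.
Thus
\[
 \delta(a;L)\geq\frac{1+o(1)}{d+\log 2}\,\log a\qquad\text{as $a\to\infty$},
\]
and the right-hand side exceeds $(\log a)/C$ for large $a$.
Omitting $a_1,\ldots,a_d$ lowers the dimension by at most $d$, so the last
assertion follows by letting $a\to\infty$ through even and through odd integers.
\end{pprf}

Finally, we show that the same linear forms give the constant of
\cite[Theorem 1]{F20}. As in that paper, the saving comes from Sprang's observation
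\cite[Lemma 1.4]{Sprang} that zeros placed between the poles reduce the denominator
of the constant term. Here we derive it from Gauss's lemma.

\begin{thm}[Fischler]
Theorem~\ref{thm:main} holds for every $C>1+\log 2$.
\end{thm}
\begin{prf}
Take $D=d\cdot\lcm\{1,\ldots,2n\}=e^{2n+o(n)}$ instead.
Lemmas~\ref{lem:integral} and \ref{lem:Alj} remain true, since their proofs use
only that $D$ is divisible by $1,2,\ldots,n$ and by $d,2d,\ldots,2dn$.
In particular $D^aA_j\in\Z$. We claim that also $D^aB_m\in\Z$.

Fix $-n\leq l\leq n$ and $1\leq k\leq d(n-l)$, and substitute $t=dl+Dv$.
Since $|dl+k|\leq dn<K$, Lemma~\ref{lem:Q} (i), (ii) gives $Q(dl+k)=0$.
By Gauss's lemma, the primitive polynomial $(k-Dv)/\gcd(k,D)$ therefore divides
$Q(t)$ in $\Z[v]$. Hence $DQ(t)/(k-Dv)\in\Z[v]$.
Multiplying by $\bigl((t-dl)W(t)\bigr)^a\in\Z[[v]]$, we obtain
\[
 (t-dl)^aP(t)\sum_{j\geq 1}\frac{D^jv^{j-1}}{k^j}\in\Z[[v]].
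\]
The coefficient of $v^{a-1}$ is $D^a\sum_{j=1}^{a}A_{l,j}/k^j$, which proves the
claim.

Propositions~\ref{prop:coef} and \ref{prop:size} now hold with the contribution
$2ad$ of $D^a$ to $\beta$, $\alpha_1$ and $\alpha_2$ replaced by $2a$.
The proof of Theorem~\ref{thm:main} then gives
$\delta(a;L)\geq(1+o(1))\log a/(1+\log 2)$.
\end{prf}

\end{document}
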